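# Congestion Prevents Herding: Observational Learning in Large Routing Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drivers enter a network one after another. Each has a private signal about an unknown state, sees the loads created by her predecessors, and pays a cost determined by the final loads. No cost is observed. We let the number of drivers grow while a small probability of mistakes vanishes. In a series-parallel network, every equilibrium then converges to the complete-information Wardrop equilibrium, in a single play of the game, unless some edge is abandoned. Signals may be arbitrarily weak, provided their laws are linearly independent. We deduce learning, with a rate, at every demand when free-flow costs are zero, and at high demand when costs are polynomials of a common degree. Among acyclic networks, only series-parallel ones have the first property. If the game is repeated and costs are generic, the state is learned in every network, as long as traffic never fits on one route.

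## 1. Introduction

A navigation system can tell a driver how many others have already committed to each road. Her travel time also depends on the condition of the roads and on the drivers who leave after her. Knowledge of road conditions is often dispersed, with many people each holding a very unreliable clue. Can such a population route itself as if the conditions were known, merely by watching its own choices?

The classical theory of social learning suggests that it cannot. When private signals have bounded strength, agents eventually disregard them and follow the crowd, which may be wrong. Congestion gives them a reason to avoid the crowd. It also makes the analysis harder, since each driver must forecast what her successors will infer and do. We show that this forecasting can restore full learning.

### 1.1. Our contribution

We study a routing game with $n$ small drivers who move in sequence. Each sees at least the current loads, and each makes a mistake with a small probability. Our positive results cover all Bayesian Nash equilibria, exact or approximate. They require only that the laws of the signal in the different states be linearly independent. With two states, any informative signal qualifies.

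Theorem 4 shows that, in a series-parallel network, the realized traffic converges to the Wardrop equilibrium of the true state unless some edge is abandoned. Theorem 5 rules out abandonment in three classes of games and gives a rate. For instance, with two links, learning occurs as soon as both links should be used in every state. Theorem 6 shows that the series-parallel structure is necessary among acyclic networks. Theorem 7 treats repeated play in arbitrary networks.

The main idea is a counting argument, easiest to see with two links. Consider the first $L$ users of link 1 together with the first $L$ users of link 2. Whatever happens, this group pays in total what it would pay if each member split her trip evenly between the links. Each member knows that she belongs to the group and could have tossed a coin. Hence no member does better than the coin.

The first $L$ drivers always belong to the group, so a private signal cannot beat the coin either. By linear independence, the two links have the same expected cost *in every state*. Monotonicity of the costs then forces the traffic to be correct. The argument never computes a belief or a strategy.

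### 1.2. Literature review

Macault, Scarsini and Tomala (2022) asked when short-lived selfish drivers learn an unknown network state. In their model the game is repeated, drivers have no private information, and realized costs are made public. They showed that a sufficiently variable demand yields learning in series-parallel networks with unbounded costs, and that other networks can fail to learn. Wu and Amin (2019) studied noisy public costs under constant demand. We take the question and the network class from the former paper, but here all information must be inferred from choices.

Banerjee (1992) and Bikhchandani, Hirshleifer and Welch (1992) introduced informational cascades. Smith and Sørensen (2000) traced them to bounded signals. Kartik, Lee, Liu and Rappoport (2024) and Chen (2026) treated many states, and Callander and Hörner (2009) considered agents who see only counts of past actions. These models have no payoff externalities. Avery and Zemsky (1998) showed that prices set by a market maker prevent cascades. Expected congestion plays a similar role below, although nobody quotes or observes it.

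Payoff externalities are surveyed by Bikhchandani, Hirshleifer, Tamuz and Welch (2024). Eyster, Galeotti, Kartik and Rabin (2014) gave conditions for complete and for bounded learning when congestion is caused by predecessors only. Heinsalu (2019) showed that such congestion can increase herding. Arieli (2017) studied successive generations playing one of two games and found that long-run learning may occur with bounded signals. Theorem 7 is in the spirit of his result. Koessler, Noussair and Ziegelmeyer (2008) showed that the separating equilibrium disappears in long sequential parimutuel games.

The closest work is Monzón (2019), where payoffs in a large sequential game depend on the actions of the whole population and agents sample their predecessors. He proved that actions become ex post optimal when signals are unbounded. With bounded signals he obtained an error that shrinks as signals become more informative. We show that, with congestion and observed loads, the limiting error is zero even for arbitrarily weak signals.

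Two ingredients of our proofs are known. That noise makes most players uninfluential is an idea of Fudenberg, Levine and Pesendorfer (1998) and Al-Najjar and Smorodinsky (2000), also used by Monzón. Passing from a no-regret inequality to Wardrop equilibrium through monotonicity is standard; see Blum, Even-Dar and Ligett (2010).

### 1.3. Outline of the paper

Section 2 sets up the benchmark and Section 3 the sequential game. Section 4 states the results and tests their assumptions. Section 5 contains the proofs, and Section 6 discusses scope and open questions.

## 2. Routing games with unknown network state

Let $\mathcal N$ be a finite directed multigraph with edge set $\mathcal E$, origin $\mathsf O$ and destination $\mathsf D$. A *route* is a simple path from $\mathsf O$ to $\mathsf D$, identified with its incidence vector in $\{0,1\}^{\mathcal E}$. The set $\mathcal R$ of routes has at least two elements, and every edge lies on a route. Let $Q$ be the convex hull of $\mathcal R$. For a demand $d>0$, the feasible load vectors form the set $dQ$.

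The state $\Theta$ is drawn from a finite set $\mathcal T$ according to a full-support prior $\mu$. Each cost function $c_e(\cdot,\theta):\mathbb R_+\to\mathbb R_+$ is continuous and strictly increasing. We call $c_e(0,\theta)$ a *free-flow cost*. Write $c(x,\theta)=(c_e(x_e,\theta))_{e}$ and, for a belief $\nu$, $c(x,\nu)=\sum_\theta\nu(\theta)c(x,\theta)$.

**Definition 1** (Wardrop, 1952). The *Wardrop equilibrium* for a belief $\nu$ is the vector $x^*(\nu)\in dQ$ such that
$$(x-x^*(\nu))\cdot c(x^*(\nu),\nu)\ge0\quad\text{for all }x\in dQ.$$

Equivalently, only cheapest routes are used. This vector minimizes a strictly convex potential (Beckmann, McGuire and Winsten, 1956). It is therefore unique, and it depends continuously on the belief and on the costs. We write $x^*(\theta)$ when $\nu$ is concentrated on $\theta$.

We measure misallocation by the *gap*
$$G(x,\theta)=(x-x^*(\theta))\cdot c(x,\theta).$$
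By Definition 1,
$$G(x,\theta)\ge\sum_e\big(x_e-x_e^*(\theta)\big)\big(c_e(x_e,\theta)-c_e(x_e^*(\theta),\theta)\big).\tag{2.1}$$
Every term is nonnegative, and the gap vanishes only at $x^*(\theta)$.

## 3. Sequential routing games with private signals

There are $n$ drivers, each of weight $d/n$. Given $\Theta=\theta$, their signals $s_1,\dots,s_n$ are independent, with density $f_\theta$ on a standard Borel space. Signals are *bounded* if the ratios $f_\theta/f_{\theta'}$ are bounded. Define
$$\sigma=\min\Big\{\int\Big|\sum_\theta z_\theta f_\theta\Big|:\ \sum_\theta|z_\theta|=1\Big\}\in[0,1].\tag{3.1}$$
Thus $\sigma>0$ means that the densities are linearly independent. This property survives mixing the signal with pure noise in any proportion below one, so it allows arbitrarily weak signals.

Drivers move in the order $1,\dots,n$. Let $a_i\in\mathcal R$ be the route taken by driver $i$. Before moving, she sees $s_i$ and an observation $I_i$. The observation may be any function of $(a_1,\dots,a_{i-1})$ that determines the edge counts $\sum_{j<i}a_j$. In particular, it may consist of these counts alone, or of the whole history.

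She then selects a route, possibly at random. With probability $\varepsilon\in(0,1)$, independently of everything else, she makes a *mistake* and takes a uniformly random route instead. The final loads and edge costs are
$$X=\frac dn\sum_{i=1}^na_i,\qquad C=c(X,\Theta),$$
and driver $i$ pays $a_i\cdot C$.

A strategy profile is an *$\alpha$-equilibrium* if no driver can lower her ex ante expected cost by more than $\alpha\ge0$. A deviating driver takes into account the reactions of her successors. Exact equilibria exist (Milgrom and Weber, 1985). Put
$$\delta=\alpha+\varepsilon+(n\varepsilon)^{-1/2}.$$
A sequence of equilibria, with $n$, $\alpha$ and $\varepsilon$ varying, is *regular* if $\delta\to0$. For exact equilibria, this says that mistakes become rare while their expected number diverges, however slowly.

**Definition 2.** *Weak learning* occurs if $X\to x^*(\Theta)$ in probability along every regular sequence. *Strong learning* occurs if, along every regular sequence, the posterior probability of the true state given $X$ tends to one in probability.

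The terms are adapted from Macault, Scarsini and Tomala (2022). When the vectors $x^*(\theta)$ are distinct, weak learning implies strong learning.

## 4. Learning in the sequential game

**Definition 3.** A network is *series-parallel* (SP) if it is a single edge, or is obtained by joining two or more SP networks in series or in parallel.

Let $\varphi(\lambda)=\max_{r,\theta}\sum_{e\in r}c_e(\lambda,\theta)$. The letter $K$ denotes constants that depend only on the network, the cost functions and the demand. Its value may change from line to line.

**Theorem 4.** *Let $\mathcal N$ be SP. There is a constant $\kappa$, depending only on $\mathcal N$, such that every $\alpha$-equilibrium satisfies, for all $\lambda\in(0,d]$,*
$$\sigma\,\mathbb E\,G(X,\Theta)\le\frac{K\delta}{\lambda}+\kappa\,d\,\varphi(\lambda)\,\mathbb P\Big(\min_eX_e<\lambda\Big).\tag{4.1}$$

So, if $\sigma>0$, traffic converges to $x^*(\Theta)$ along any regular sequence in which the loads stay away from zero with probability tending to one. For arbitrary costs, letting $\delta\to0$ and then $\lambda\to0$ bounds the limiting expected gap per unit of demand by $\kappa\varphi(0)/\sigma$, however heavy the congestion is.

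The next theorem gives conditions for exact learning in terms of the primitives.

**Theorem 5.** *Let $\mathcal N$ be SP and $\sigma>0$. In each of the following cases weak learning occurs, and $\mathbb E\,G(X,\Theta)=O(\delta)$ uniformly over equilibria, priors and observation structures.*

*(a) All free-flow costs are zero, and the demand is arbitrary.*

*(b) All costs are polynomials of the same degree, and the demand exceeds a threshold that depends on the network, the costs and $\sigma$.*

*(c) The network consists of parallel links, and an empty link is always cheaper than the average link:*
$$c_e(0,\theta)<\frac1{|\mathcal E|}\sum_{e'}c_{e'}(x_{e'},\theta)\quad\text{for all }e,\ \theta\text{ and }x\in dQ\text{ with }x_e=0.\tag{4.2}$$

Case (b) includes the usual quartic travel-time functions, with uncertain free-flow times and capacities. Condition (4.2) does not involve the signals. It holds at high demand for any unbounded costs. With two links, it says exactly that $x^*(\theta)$ uses both links for every $\theta$. For exact equilibria with $\varepsilon=n^{-1/3}$, the expected gap in all three cases is $O(n^{-1/3})$.

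**Theorem 6.** *Let $\mathcal N$ be acyclic and not SP. Take two states, any prior and any bounded signals. There are linear costs $c_e(x,\theta)=\beta_e(\theta)x$ for which weak learning fails at every demand.*

Hence an acyclic network is SP if and only if it satisfies the conclusion of Theorem 5(a).

### 4.1. Repeated play

Now let the game be played on $T$ days, with the same state and $n$ new drivers each day. A driver's cost depends on the final loads $X^t$ of her own day. Her observation is a function of all earlier routes that determines the current counts and $X^1,\dots,X^{t-1}$. Let $\mu^t$ be the law of $\Theta$ given $X^1,\dots,X^{t-1}$.

A sequence is now regular if $\delta\to0$ and $T\to\infty$. Weak learning means that $\frac1T\sum_t\mathbb E\|X^t-x^*(\Theta)\|\to0$ along every regular sequence. Strong learning means that $\mu^{T+1}(\Theta)\to1$ in probability along every regular sequence.

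**Theorem 7.** *Consider the repeated game with $\sigma>0$.*

*(a) If $\mathcal N$ is SP and all costs are unbounded, weak learning occurs at every demand above a threshold that does not depend on the signals.*

*(b) Fix any network, costs and demand, and add a constant $\xi_e(\theta)\ge0$ to each cost function. For Lebesgue-almost every $\xi$, the following holds: if no belief has a Wardrop equilibrium concentrated on one route, then strong and weak learning occur.*

With unbounded costs, the proviso in (b) holds at high demand, since every route has an edge outside any other given route.

### 4.2. Learning failure

Let $\nu_s$ be the posterior obtained from a belief $\nu$ and a signal $s$. Call $\nu$ *stationary* if $x^*(\nu_s)=x^*(\nu)$ almost surely when the state has law $\nu$.

**Lemma 8.** *If the prior is stationary, then $X\to x^*(\mu)$ in probability along some regular sequence.*

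**Example 9 (Light congestion).** Take two links, $d=1$, $c_1=x+2$ and $c_2=x+\theta$, with $\theta\in\{0,8\}$ equally likely. Suppose signals keep the posterior in $[0.4,0.6]$. Then link 2 always has expected cost at least $3.2$, so the prior is stationary, with all traffic on link 1. In state $0$, all traffic should use link 2.

**Example 10 (Linearly dependent signals).** Suppose $\sum_\theta z_\theta f_\theta=0$ with $z\ne0$, scaled so that $|z_\theta|<\mu(\theta)$. Take two links with $c_1=(1+z_\theta/\mu(\theta))x$ and $c_2=x$. After almost every signal both expected slopes equal one. The prior is stationary, and the even split is wrong whenever $z_\theta\neq0$. So $\sigma>0$ is necessary in Theorem 5(a).

**Example 11 (No mistakes).** Take one state, three links with cost $x$, $d=1$, $\varepsilon=0$, and fully observed histories. Let the first 40% of drivers take link 1, the next 30% link 2, and the rest link 3. If a member of the first group deviates, all her successors follow her. Other deviations are ignored. This is a Nash equilibrium whose loads differ from $x^*$.

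The equilibria behind Theorem 6 are approximate. The next example shows that exact equilibria can also fail outside SP networks.

**Example 12 (Wheatstone network).** The edges $\mathsf Ov$ and $w\mathsf D$ cost $x$, the edges $\mathsf Ow$ and $v\mathsf D$ cost $x+1$, and the bridge $vw$ costs $x+\theta$. States and signals are as in Example 9. Let $y_1,y_2$ be the flows on the outer routes and $y_3$ the flow through the bridge. The route costs are
$$d+1+(y_1-y_2),\qquad d+1-(y_1-y_2),\qquad d+2y_3+\theta.$$
In state $0$, the Wardrop equilibrium has $y_3=\min\{d,1/2\}$.

Let each driver ignore her signal and select the less used outer route, tossing a coin at ties. The difference between the two counts is a symmetric Markov chain with steps in $\{-1,0,1\}$ and drift toward zero. Its expected final value therefore lies between zero and its current value. Hence the prescribed route is at least as good as the other outer route, and its expected cost is at most $d+1+d/n$. The bridge route has expected cost at least $d+3.2$.

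For $n\ge d$ this is an exact equilibrium in which only mistakes use the bridge. Weak learning fails at every demand.

## 5. Proofs

Fix an $\alpha$-equilibrium. Let $\bar c=\varphi(d)$, which bounds all route costs, and set
$$V_i=\mathbb E[C\mid\Theta,a_1,\dots,a_i],\qquad i=0,\dots,n.$$
The first lemma says that most drivers behave as if they had no effect on $C$.

**Lemma 13.** *In any network, there are numbers $\delta_i\ge0$ with $\sum_i\delta_i\le Kn\delta$ such that every $Q$-valued random vector of the form $Y=\psi(I_i,s_i,a_i)$ satisfies*
$$\mathbb E[a_i\cdot C]\le\mathbb E[Y\cdot C]+\delta_i.\tag{5.1}$$
*If $Y$ depends only on $s_i$, then also*
$$\mathbb E[a_i\cdot C]\le\mathbb E[Y\cdot V_0]+\delta_i.\tag{5.2}$$

*Proof.* Every history has positive probability in every state. Let $V_i^r$ be the value of $V_i$ at $(\Theta,a_1,\dots,a_{i-1},r)$, and put $\eta_i=\max_r\|V_i^r-V_{i-1}\|_1$. Each route has conditional probability at least $\varepsilon/|\mathcal R|$, and $(V_i)$ is a martingale. Therefore
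$$\frac{\varepsilon}{|\mathcal R|}\sum_i\mathbb E\eta_i^2\le|\mathcal E|\sum_i\mathbb E\|V_i-V_{i-1}\|_2^2\le|\mathcal E|^2\bar c^{\,2}.$$
By the Cauchy–Schwarz inequality, $\frac1n\sum_i\mathbb E\eta_i\le K(n\varepsilon)^{-1/2}$.

Consider the following deviation of driver $i$. She draws a route $b$ from her equilibrium strategy, and then selects a random route with mean $Y'=\psi(I_i,s_i,b)$. Given the state and the first $i$ routes, later play has the same law as in equilibrium and is independent of $s_i$ and $b$. So, if she ends up on route $r$, her conditional expected cost is $r\cdot V_i^r\le r\cdot V_{i-1}+\eta_i$. The deviation thus costs at most $\mathbb E[Y'\cdot V_{i-1}]+\mathbb E\eta_i+\varepsilon\bar c$.

In equilibrium $a_i=b$, and hence $Y=Y'$, with probability at least $1-\varepsilon$. It follows that
$$\mathbb E[a_i\cdot C]\le\mathbb E[Y\cdot V_{i-1}]+\alpha+2\varepsilon\bar c+\mathbb E\eta_i.$$

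Set $\delta_i=\alpha+2\varepsilon\bar c+2\mathbb E\eta_i$. The same conditional independence gives $\mathbb E[Y\cdot C]=\mathbb E[Y\cdot V_i]$, which is within $\mathbb E\eta_i$ of $\mathbb E[Y\cdot V_{i-1}]$. This proves (5.1). If $Y$ depends only on $s_i$, then $Y$ and $V_{i-1}$ are independent given $\Theta$. Thus $\mathbb E[Y\cdot V_{i-1}]=\mathbb E[Y\cdot V_0]$, which proves (5.2). ∎

Now let $\mathcal N$ be SP, and fix a construction of it as in Definition 3. The subnetworks occurring in the construction are its *components*. If a component $H$ is formed by a parallel composition, its constituents are *branches*, and we write $B^+=H$ for each of them. There are at most $2|\mathcal E|$ branches.

A route either has no edge in a component $H$, or crosses $H$ along a path between its terminals. Replacing that path by another path across $H$ gives a route again. Let $a_i^H$ be the restriction of $a_i$ to $H$, and let $X_H$ be the final mass of drivers crossing $H$.

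Define the *even flow* $u_H$ recursively. For an edge, it is the incidence vector. For a series composition, it is the sum of the even flows of the constituents. For a parallel composition, it is their average. Then $u_H$ is a convex combination of all paths across $H$, with positive weights. In particular,
$$u:=u_{\mathcal N}=\sum_rp_r\,r,\qquad\text{with all }p_r>0.$$

Let $q=\mathbb E[V_0\mid s_1]$, and define
$$\Delta=\mathbb E\Big[u\cdot q-\min_rr\cdot q\Big],\qquad A(\lambda)=\sum_{B}\mathbb E\Big[\big((u_B-u_{B^+})\cdot C\big)^+\,\mathbf 1\{X_B<\lambda\}\Big],$$
where the sum runs over all branches. The number $\Delta$ is what a driver can gain over the even flow using only her signal. The next lemma is the counting argument.

**Lemma 14.** *For every $\lambda\in(0,d]$, we have $\Delta\le A(\lambda)+K\delta/\lambda$.*

*Proof.* Let $L=\lceil\lambda n/d\rceil\le n$. Let $S(H)$ be the random set of the first $L$ drivers who cross $H$, or all such drivers if there are fewer. Define
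$$\Gamma(H)=\mathbb E\sum_{i\in S(H)}(u_H-a_i^H)\cdot C.$$
If $H$ is an edge, then $\Gamma(H)=0$. If $H$ is a series composition, its constituents are crossed by the same drivers, so $\Gamma(H)$ is the sum of their values.

Let $H$ be a parallel composition. The sets $S(B)$, for the branches $B$ of $H$, are disjoint, and their union $S'$ contains $S(H)$. The edge counts determine how many predecessors have crossed each component. Hence the event $\{i\in S'\setminus S(H)\}$ is determined by $(I_i,a_i)$. Apply (5.1) to
$$Y=a_i+\mathbf 1\{i\in S'\setminus S(H)\}\,(u_H-a_i^H)\in Q$$
and sum over $i$. This gives
$$\mathbb E\sum_{i\in S'\setminus S(H)}(u_H-a_i^H)\cdot C\ge-Kn\delta.$$
Enlarging $S(H)$ to $S'$ in the definition of $\Gamma(H)$ therefore yields
$$\Gamma(H)\le\sum_{B:\,B^+=H}\Big(\Gamma(B)+\mathbb E\big[\,|S(B)|\,(u_H-u_B)\cdot C\big]\Big)+Kn\delta.$$

Since $u_H$ is the average of the vectors $u_B$,
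$$\sum_{B:\,B^+=H}|S(B)|\,(u_H-u_B)=\sum_{B:\,B^+=H}\big(L-|S(B)|\big)(u_B-u_H).$$
The factor $L-|S(B)|$ lies in $[0,L]$. It is nonzero only if $X_B\le(L-1)d/n<\lambda$. Induction over the components now gives
$$\Gamma(\mathcal N)\le L\,A(\lambda)+Kn\delta.$$

On the other hand, $S(\mathcal N)=\{1,\dots,L\}$. For each $i\le L$, apply (5.2) to a route minimizing $r\cdot\mathbb E[V_0\mid s_i]$. Since $\mathbb E[u\cdot C]=\mathbb E[u\cdot q]$, we obtain
$$\Gamma(\mathcal N)\ge L\Delta-Kn\delta.$$
Compare the two bounds and use $n/L\le d/\lambda$. ∎

*Proof of Theorem 4.* Summing (5.2) over $i$ with $Y=u$ gives $\mathbb E[X\cdot C]\le d\,\mathbb E[u\cdot V_0]+K\delta$. Also, $\mathbb E[x^*(\Theta)\cdot C]=\mathbb E[x^*(\Theta)\cdot V_0]$. Since $x^*(\Theta)/d$ is a convex combination of routes,
$$\mathbb E\,G(X,\Theta)\le K\delta+\mathbb E\big[(du-x^*(\Theta))\cdot V_0\big]\le K\delta+d\sum_r\mathbb E\big|(r-u)\cdot V_0\big|.$$

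The vector $V_0$ is a function of the state. Applying (3.1) with $z_\theta=\mu(\theta)\,(r-u)\cdot V_0(\theta)$ gives
$$\sigma\,\mathbb E\big|(r-u)\cdot V_0\big|\le\int\Big|\sum_\theta z_\theta f_\theta\Big|=\mathbb E\big|(r-u)\cdot q\big|.$$

Write $m=\min_{r'}r'\cdot q$. Both $r\cdot q-m$ and $u\cdot q-m$ are nonnegative, and $u\cdot q-m\ge p_r(r\cdot q-m)$. Hence $|(r-u)\cdot q|\le(u\cdot q-m)/p_r$, so $\mathbb E|(r-u)\cdot q|\le\Delta/p_r$. Lemma 14, together with $\sigma\le1$ and $\lambda\le d$, yields
$$\sigma\,\mathbb E\,G(X,\Theta)\le\frac{K\delta}{\lambda}+d\,A(\lambda)\sum_r\frac1{p_r}.\tag{5.3}$$

If $X_B<\lambda$, every edge of $B$ has load below $\lambda$, so $(u_B-u_{B^+})\cdot C\le u_B\cdot C\le\varphi(\lambda)$. Therefore
$$A(\lambda)\le2|\mathcal E|\,\varphi(\lambda)\,\mathbb P\Big(\min_eX_e<\lambda\Big),$$
and (4.1) holds with $\kappa=2|\mathcal E|\sum_r1/p_r$. ∎

*Proof of Theorem 5.* By (2.1) and compactness, it is enough to prove the bound on the expected gap. Let
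$$\gamma(\lambda)=\min\Big\{G(x,\theta):\ \theta\in\mathcal T,\ x\in dQ,\ \min_ex_e\le\lambda\Big\}.$$
We first show that the condition
$$\kappa\,d\,\varphi(0)<\sigma\,\gamma(0)\tag{5.4}$$
suffices. By compactness, $\gamma(\lambda)\to\gamma(0)$ as $\lambda\downarrow0$. So we can fix $\lambda\in(0,d]$ with $\kappa d\varphi(\lambda)<\sigma\gamma(\lambda)$. Markov's inequality gives $\mathbb P(\min_eX_e<\lambda)\le\mathbb E\,G(X,\Theta)/\gamma(\lambda)$. Substituting in (4.1),
$$\Big(\sigma-\frac{\kappa d\varphi(\lambda)}{\gamma(\lambda)}\Big)\mathbb E\,G(X,\Theta)\le\frac{K\delta}\lambda.$$
The coefficient on the left is positive, as required.

(a) Suppose $x^*(\theta)$ leaves an edge empty. A maximal empty component containing that edge is a branch $B$ such that $B^+$ carries flow. Crossing $B$ costs zero, whereas every used path across $B^+$ has positive cost. This contradicts Definition 1. So $x^*(\theta)$ uses every edge, and $\gamma(0)>0$. Since $\varphi(0)=0$, (5.4) holds.

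(b) Let $k\ge1$ be the common degree. As $d\to\infty$, the functions $y\mapsto d^{-k}c_e(dy,\theta)$ converge uniformly on $[0,1]$ to monomials with positive coefficients. Hence $x^*(\theta)/d$ converges to the equilibrium of the monomial game with unit demand. That equilibrium uses every edge, by the argument in (a). By (2.1), $\gamma(0)$ is at least a positive constant times $d^{k+1}$ for large $d$. Neither $\kappa$ nor $\varphi(0)$ depends on $d$, so (5.4) holds for large $d$.

(c) Construct $\mathcal N$ by a single parallel composition. By (4.2) and compactness, there is $\lambda\in(0,d]$ such that every link with load below $\lambda$ is cheaper than the average link. Then $A(\lambda)=0$, and (5.3) gives $\mathbb E\,G(X,\Theta)\le K\delta/\sigma$. ∎

*Proof of Lemma 8.* Put $x=x^*(\mu)$ and $\varepsilon=n^{-1/3}$. Let each driver ignore all her information and independently select a random route with mean $x/d$. Then $X\to x$ in probability. A unilateral deviation changes each load by at most $d/n$, so $\mathbb E\|C-c(x,\Theta)\|\to0$ uniformly over such deviations.

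The observation $I_i$ is independent of $(\Theta,s_i)$. Hence every strategy of driver $i$ costs at least
$$\mathbb E\min_r r\cdot c(x,\mu_{s_i})-o(1)=\frac{x\cdot c(x,\mu)}d-o(1),$$
where the equality follows from stationarity. The prescribed strategy costs $x\cdot c(x,\mu)/d+o(1)$. The profile is thus an $\alpha$-equilibrium with $\alpha\to0$. ∎

For Theorem 6 we use the following result, which also underlies the converse of Macault, Scarsini and Tomala (2022).

**Lemma 15** (Chen, Diao and Hu, 2016, Theorem 3.5). *A network that is not SP contains a subgraph $W=P_1\cup P_2\cup P_3$ with the following properties. The path $P_1$ is a route through distinct vertices $v_1,v_2,v_3,v_4$, in this order. The path $P_2$ goes from $v_1$ to $v_3$, and $P_3$ goes from $v_2$ to $v_4$. These two paths are vertex-disjoint and meet $P_1$ only at their endpoints.*

*Proof of Theorem 6.* By linearity we may take $d=1$. For a function $\pi$ on the vertices and an edge $e$ from $v$ to $w$, write $\pi_e=\pi(w)-\pi(v)$. If $\pi$ is the distance from $\mathsf O$ under the costs of a Wardrop equilibrium, then $\pi_e$ is at most the cost of $e$, with equality when $e$ is used.

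*Step 1: some linear costs leave an edge empty.* On $P_1$, choose an edge $e'$ between $v_1$ and $v_2$, and an edge $e''$ between $v_3$ and $v_4$. Give them slope $1$. Give the other edges of $W$ slope $\tau>0$, and the edges outside $W$ slope $1/\tau$. Let $\bar x$ be the Wardrop equilibrium.

Suppose $\bar x$ uses every edge. Then paths with the same endpoints have the same cost. The paths $P_2$ and $P_3$ each cost at most $|\mathcal E|\tau$. Comparing them with the corresponding parts of $P_1$ gives $\bar x_{e'},\bar x_{e''}\le|\mathcal E|\tau$. So $P_1$, and hence every route, costs at most $3|\mathcal E|\tau$. Each edge outside $W$ then has load at most $3|\mathcal E|\tau^2$.

Every route contains $e'$, $e''$ or an edge outside $W$. Thus $1\le2|\mathcal E|\tau+3|\mathcal E|^2\tau^2$, which is false for small $\tau$. Fix such a $\tau$.

*Step 2: a stationary prior.* The distance function $\pi$ from Step 1 satisfies $\pi_e>0$ on used edges and $\pi_e\le0$ on empty edges. By acyclicity, there is a function $\rho$ on the vertices with $\rho_e>0$ for every edge.

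Call the states $0$ and $1$. Choose $\Lambda$ with $\mu(1)f_1\le\Lambda\mu(0)f_0$, and then $M>0$ with $M\pi_e>\Lambda\rho_e$ on all used edges. On used edges set
$$\beta_e(0)=\frac{M\pi_e-\Lambda\rho_e}{\bar x_e},\qquad\beta_e(1)=\frac{\rho_e}{\bar x_e}.$$
On empty edges let both slopes be $1$.

Take any belief with $\nu(1)\le\Lambda\nu(0)$, and put
$$h=\nu(0)M\pi+\big(\nu(1)-\Lambda\nu(0)\big)\rho.$$
On used edges, $h_e=c_e(\bar x_e,\nu)$. On empty edges, $h_e\le0=c_e(\bar x_e,\nu)$. So every route costs at least $h(\mathsf D)-h(\mathsf O)$, with equality if all its edges are used. Hence $x^*(\nu)=\bar x$. This applies to the prior and to almost all its posteriors, so the prior is stationary.

In state $1$, used routes cost $\rho(\mathsf D)-\rho(\mathsf O)$, and a route through an empty edge costs strictly less. Therefore $\bar x\ne x^*(1)$, and Lemma 8 concludes the proof. ∎

*Proof of Theorem 7.* Fix a regular sequence, and let $\bar{\mathbb E}$ denote expectation averaged over the days. We use a consequence of compactness. If $g\ge0$ and $g'$ are continuous on a compact set and $g'$ vanishes wherever $g$ does, then $\bar{\mathbb E}g\to0$ implies $\bar{\mathbb E}g'\to0$.

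*Step 1: loads follow the public belief.* The proof of (5.1) applies to each day, once $V_i$ is also conditioned on the routes of earlier days. Put $x^t=x^*(\mu^t)$. Taking $Y=x^t/d$ and summing over the drivers of day $t$ gives
$$\mathbb E\big[(X^t-x^t)\cdot c(X^t,\mu^{t+1})\big]=\mathbb E\big[(X^t-x^t)\cdot c(X^t,\Theta)\big]\le K\delta.$$
The beliefs form a martingale, so $\sum_t\mathbb E\|\mu^{t+1}-\mu^t\|_2^2\le1$. Therefore
$$\bar{\mathbb E}\big[(X^t-x^t)\cdot c(X^t,\mu^t)\big]\le K(\delta+T^{-1/2}).$$
The integrand is a nonnegative continuous function of $(X^t,\mu^t)$ that vanishes only when $X^t=x^t$. Hence $\bar{\mathbb E}\|X^t-x^t\|\to0$.

*Step 2: the public belief becomes stationary.* Define
$$g(\nu)=x^*(\nu)\cdot c(x^*(\nu),\nu)-d\int\min_r\sum_\theta\nu(\theta)f_\theta\;r\cdot c(x^*(\nu),\theta).$$
This function is continuous and nonnegative, and it vanishes exactly at stationary beliefs. Apply (5.1) to a route minimizing $r\cdot c(x^t,\mu^t_{s_i})$, and sum over the drivers of day $t$. By Step 1, replacing $X^t$ with $x^t$ on both sides causes an error whose average tends to zero. We obtain $\bar{\mathbb E}g(\mu^t)\to0$.

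*Step 3: ties hold state by state.* Let $\nu$ be stationary and $x=x^*(\nu)$. Let $r$ be a route used in a decomposition of $x$, and let $r'$ be any cheapest route under $\nu$. The quantity $(r'-r)\cdot c(x,\nu_s)$ is almost surely nonnegative and has mean zero. Hence
$$\sum_\theta\nu(\theta)\,\big[(r'-r)\cdot c(x,\theta)\big]f_\theta=0\quad\text{almost everywhere}.$$
Since $\sigma>0$, all routes that are cheapest under $\nu$ have equal cost in each state of the support of $\nu$.

(a) At high demand, $x^*(\nu)$ uses every edge, for every $\nu$. To see this, suppose the equilibrium flow across a parallel composition tends to infinity. Then so does the largest load in it, and so does the cost of a used, hence cheapest, path across it. The flow across each branch must therefore tend to infinity. These statements are uniform in $\nu$, and the claim follows by induction from $\mathcal N$ down to the edges.

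At such a demand, all routes are cheapest under $\nu$. By Step 3, every stationary belief satisfies $\sum_\theta\nu(\theta)\|x^*(\nu)-x^*(\theta)\|=0$. Step 2 then gives $\bar{\mathbb E}\|x^t-x^*(\Theta)\|\to0$, and Step 1 gives weak learning.

(b) Suppose a stationary belief $\nu$ has two distinct states $\theta,\theta'$ in its support, and a decomposition of $x=x^*(\nu)$ uses a set $U$ of at least two routes. By Step 3, these routes have equal cost in state $\theta$. So $x$ is the unique equilibrium load, in state $\theta$, of the game restricted to $U$. It is thus determined by $U$ and $\xi(\theta)$.

Two distinct routes of $U$ must also have equal cost in state $\theta'$. Given $U$ and $\xi(\theta)$, this confines $\xi(\theta')$ to a hyperplane. There are finitely many choices of $(U,\theta,\theta')$, so by Fubini's theorem this situation arises only for a null set of vectors $\xi$.

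Outside that set, under the proviso in (b), every stationary belief is concentrated on one state. Weak learning follows as in (a). Moreover, $\bar{\mathbb E}\sum_\theta\mu^t(\theta)^2\to1$. The quantity $\mathbb E\,\mu^t(\Theta)=\mathbb E\sum_\theta\mu^t(\theta)^2$ is nondecreasing in $t$, so $\mathbb E\,\mu^{T+1}(\Theta)\to1$. This is strong learning. ∎

## 6. Concluding remarks

### 6.1. Routing games vs monotone games

The proof of Theorem 5(c) does not need the cost of a link to depend only on its own load. It applies to any population game with finitely many actions and continuous nonnegative costs that are strictly monotone, meaning
$$(x-x')\cdot\big(c(x,\theta)-c(x',\theta)\big)>0\quad\text{for }x\ne x',$$
provided an unused action is always cheaper than the average action. One only replaces $\bar c$ by a bound on the costs.

This covers the canonical setting of two actions and two states, for example entry into one of two markets. If each action becomes relatively less attractive as more agents choose it, and both actions should be played in both states, then any informative signal yields learning.

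### 6.2. Future work

We do not know whether Theorem 5(b) extends to all unbounded costs, or whether its threshold can be made independent of $\sigma$. Both improvements hold for parallel links and under repeated play. Theorem 6 is limited to acyclic networks and uses approximate equilibria. Networks with several origins and destinations also remain open.

## 7. List of symbols

| Symbol | Meaning |
|---|---|
| $a_i,\ s_i,\ I_i$ | route, signal and observation of driver $i$ |
| $B,\ B^+$ | a branch and the parallel composition it belongs to |
| $C,\ X$ | final edge costs and loads |
| $d,\ n,\ T$ | demand, number of drivers, number of days |
| $G$ | gap from the complete-information equilibrium |
| $\mathcal R,\ Q$ | set of routes and its convex hull |
| $u_H$ | even flow across the component $H$ |
| $V_i$ | expected edge costs given the state and the first $i$ routes |
| $x^*(\nu)$ | Wardrop equilibrium for the belief $\nu$ |
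| $\alpha,\ \varepsilon$ | equilibrium tolerance and probability of a mistake |
| $\delta$ | $\alpha+\varepsilon+(n\varepsilon)^{-1/2}$ |
| $\mu,\ \mu^t$ | prior and public belief on day $t$ |
| $\sigma$ | degree of linear independence of the signal laws |
| $\varphi(\lambda)$ | largest route cost when all loads equal $\lambda$ |
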